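\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\und}{\underline}
\newcommand{\db}{\bar{\partial}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\vf}{\varphi}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\title[Poisson structures and quadratic brackets]
{Poisson structures and quadratic brackets associated with
a fixed bundle on an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

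\begin{document}
\maketitle

Throughout, $X$ is an elliptic curve over $\C$ with a fixed non-zero
holomorphic $1$-form $\eta$. In \cite{P} A.~Polishchuk constructed a
Poisson structure on the moduli space of stable triples
$(E_1,E_2,\Phi)$ on $X$, which includes the brackets of B.~Feigin and
A.~Odesskii \cite{FO} on projective spaces as special cases. More
generally, he constructed one on the smooth locus of the moduli stack
of pairs $(P,s)$, where $P$ is a principal $G$-bundle and $s$ is a
section of the vector bundle $V(P)$ associated with a representation
$V$. The input is an invariant tensor $t\in S^2\g$ acting by zero on
$S^2V$. The purpose of this note is to give a short proof of these
results, Theorems 2.1 and 6.1 of \cite{P}.

The difficulty lies in the Jacobi identity. In \cite{P} it is verified,
following F.~Bottacin \cite{Bo}, by a computation with \v{C}ech cocycles
on the universal family. Hamiltonian vector fields are lifted to the
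Atiyah algebra, the cocycles representing $1$-forms are differentiated
along the lifts, and what remains is killed by a cubic identity for $t$.
Z.~Hua and Polishchuk \cite{HP1} later recovered the bracket on triples
from a shifted Lagrangian structure on a morphism of derived stacks,
using the theory of shifted Poisson structures \cite{MS}. The related
bracket on bundles with parabolic structure group was treated in a
similar way by P.~Safronov \cite{S}. It had been studied earlier by
D.~Balduzzi \cite{Ba}, both by Bottacin's method and by reduction from
the infinite-dimensional space of $\db$-operators.

In the proof below the bundle $P$ is never deformed. Hamiltonian vectors
move only the section $s$, so the Jacobi identity can be tested on the
finite-dimensional vector space $W=H^0(X,V(P))$. By inverting $\db$ we
lift the bracket to a quadratic bivector on $W$. It then suffices to
compute the Jacobiator of three linear functions, and this turns out to
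be the integral of a $\db$-exact form. Apart from the deformation theory
needed to state the theorems, we use only Dolbeault cohomology, Serre
duality and Stokes' formula. The group $G$ need not be reductive, and
$t$ may be degenerate.

Several ingredients are known. The formula showing that Hamiltonian
vectors move only $s$, and the invariant $3$-form on $\g^*$, both occur
in the proof in \cite{P}. Our quadratic bivector is modelled on two
classical facts: the inverse of a $2$-cocycle is an $r$-matrix
\cite{D}, and an $r$-matrix gives a Poisson bracket on a space on which
the Lie algebra acts (see \cite{LM}, where the condition on $t$ appears
as coisotropy of stabilizers). The cocycle relevant here is that of
P.~Etingof and I.~Frenkel \cite{EF}, which is also used in \cite{Ba}.
In the guise of the Szeg\H{o} kernel, the inverse of $\db$ appears as an
$r$-matrix in \cite{BuG}, following Cherednik, and in formulas for the
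Feigin--Odesskii brackets in \cite{HP2}. None of these results is
assumed below. What we add is the reduction to a fixed bundle and a
form of the $r$-matrix argument that works for every $P$, even though
$\db$ has a kernel and a cokernel.

Sections \ref{triples}--\ref{gener} set up the two theorems, and
section \ref{quadr} proves them.

\section{Stable triples}\label{triples}

A triple $T=(E_1,E_2,\Phi)$ is a homomorphism $\Phi:E_2\to E_1$ of
vector bundles on $X$. A subtriple is a pair of subsheaves $(E_1',E_2')$
with $\Phi(E_2')\subset E_1'$. Given a real number $\si$, put
$$\mu_\si(T)=\frac{\deg E_1+\deg E_2+\si\rk E_2}{\rk E_1+\rk E_2}.$$
Following \cite{BG}, one calls $T$ $\si$-stable if all its non-zero
proper subtriples have smaller $\mu_\si$. The corresponding quotients
then have larger $\mu_\si$. This is an open condition, and $\si$-stable
triples of given ranks and degrees have a moduli space $\MM_\si$.

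Deformations of $T$ are governed by the complex
\begin{equation}\label{complex}
C=[\,\und{\End}E_1\oplus\und{\End}E_2\stackrel{\rho}{\longrightarrow}
\und{\Hom}(E_2,E_1)\,],\qquad \rho(A_1,A_2)=A_1\Phi-\Phi A_2,
\end{equation}
placed in degrees $0$ and $1$. Namely, the tangent space to $\MM_\si$ at
$T$ is the hypercohomology $H^1(X,C)$, and $\MM_\si$ is smooth at $T$ if
$H^2(X,C)=0$ (see \cite{BG} and \cite[Section 3]{BGG}). For completeness
we check the latter condition, by a slope argument as in \cite{BGG}.

\begin{lem}
One has $H^2(X,C)=0$ for every $\si$-stable triple. Hence $\MM_\si$ is
smooth.
\end{lem}

\begin{proof}
The dual of $H^2(X,C)$ consists of the maps $\Psi:E_1\to E_2$ with
$\Phi\Psi=0$ and $\Psi\Phi=0$. Suppose that such a map has image
$I\neq0$. Then $(0,I)$ is a subtriple and $(I,0)$ is the quotient of $T$
by $(\ker\Psi,E_2)$. Writing $\mu=\deg/\rk$, we get
$\mu(I)+\si<\mu_\si(T)<\mu(I)$, so $\si<0$. A stable triple is
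indecomposable, so the image $I'$ of $\Phi$ is also non-zero. Now
$(I',0)$ is a subtriple and $(0,I')$ is the quotient by
$(E_1,\ker\Phi)$. Thus $\mu(I')<\mu_\si(T)<\mu(I')+\si$ and $\si>0$,
a contradiction.
\end{proof}

\section{Poisson structure}\label{poisson}

The form $\eta$ trivializes the canonical bundle, so Serre duality
identifies the cotangent space to $\MM_\si$ at $T$ with
$H^1(X,C^*[-1])$. In terms of the trace pairings,
$$C^*[-1]=[\,\und{\Hom}(E_1,E_2)\stackrel{-\rho^*}{\longrightarrow}
\und{\End}E_1\oplus\und{\End}E_2\,],\qquad
\rho^*\Psi=(\Phi\Psi,-\Psi\Phi).$$
Put $t(A_1,A_2)=(A_1,-A_2)$. Then $t\rho^*\Psi=(\Phi\Psi,\Psi\Phi)$, and
\begin{equation}\label{tripleszero}
\rho\,t\rho^*\Psi=\Phi\Psi\Phi-\Phi\Psi\Phi=0.
\end{equation}
So there is a chain map $C^*[-1]\to C$ equal to $t\rho^*$ in degree $0$
and to zero in degree $1$. It is defined for any family of triples, and
on $H^1$ it induces the morphism $H:T^*_{\MM_\si}\to T_{\MM_\si}$
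of \cite{P}.

\begin{thm}[{\cite[Theorem 2.1]{P}}]\label{thm1}
The formula $\{f,g\}=\lan H(df),dg\ran$ defines a Poisson bracket on
$\MM_\si$.
\end{thm}

We will prove this in section \ref{quadr}, together with its version
for other structure groups.

\section{Generalization}\label{gener}

Let $G$ be a complex linear algebraic group with Lie algebra $\g$, and
let $V$ be a finite-dimensional representation of $G$. For $v\in V$
define $\rho_v:\g\to V$ by $\rho_v(a)=av$. Let
$t=\sum x_i\otimes y_i\in S^2\g$ be a $G$-invariant tensor, regarded as
a symmetric equivariant map $\g^*\to\g$. We assume that $t$ acts by zero
on $S^2V$, that is, $\sum x_iv\otimes y_iv=0$ for all $v$. Equivalently,
\begin{equation}\label{zero}
\rho_v\,t\,\rho_v^*=0\quad\text{for all }v\in V.
\end{equation}

Denote by $\MM$ the stack of pairs $(P,s)$, where $P$ is a principal
$G$-bundle on $X$ and $s\in H^0(X,V(P))$. The first order deformations
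of $(P,s)$ form the space $H^1(X,C)$ (see \cite{BR}), whose dual is
$H^1(X,C^*[-1])$, where now
$$C=[\,\g(P)\stackrel{\rho_s}{\longrightarrow}V(P)\,],\qquad
C^*[-1]=[\,V^*(P)\stackrel{-\rho_s^*}{\longrightarrow}\g^*(P)\,].$$
By \eqref{zero} we again have a chain map $C^*[-1]\to C$ with components
$t\rho_s^*$ and $0$. It induces a morphism $H$ from the cotangent sheaf
to the tangent sheaf.

\begin{thm}[{\cite[Theorem 6.1]{P}} for reductive $G$]\label{thm2}
The formula $\{f,g\}=\lan H(df),dg\ran$ defines a Poisson bracket on the
smooth locus of $\MM$.
\end{thm}

Here $f$ and $g$ are local holomorphic functions on an \'etale chart
$U\to\MM$, which is the setting of \cite{P}. To include pairs with
infinite automorphism groups we also allow smooth charts $U\to\MM$.
A local function on $\MM$ then means a local function on $U$ whose two
pull-backs to $U\times_\MM U$ agree near the diagonal. Its differential
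is a section of the cotangent sheaf of $\MM$ over $U$. The bracket of
two such functions is another one, because $H$ is compatible with change
of chart. In either case, what has to be proved is skew-symmetry and the
Jacobi identity.

Triples correspond to $G=\GL_{r_1}\times\GL_{r_2}$ and
$V=\Hom(\C^{r_2},\C^{r_1})$, with $t$ as in section \ref{poisson}.
In this case $C$ is the complex \eqref{complex}, condition \eqref{zero}
is \eqref{tripleszero}, and the two definitions of $H$ coincide.

\section{Quadratic brackets}\label{quadr}

Fix a $G$-bundle $P$ and put $W=H^0(X,V(P))$. For a representation $F$
of $G$ let $A^k(F)$ be the space of smooth $(0,k)$-forms on $X$ with
values in $F(P)$. The operator $\db$ commutes with $t$ and with
$\rho_w$, $\rho_w^*$ for $w\in W$, since these bundle maps are
holomorphic. For a scalar $(0,1)$-form $\beta$ we abbreviate
$\int_X\eta\wedge\beta$ to $\int\beta$. By Stokes' formula
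$\int\db h=0$ for every smooth function $h$.

Let $Z\subset A^1(\g^*)$ be the subspace of $\db$-exact forms. We make
three choices:
\begin{itemize}
\item[(a)] a linear map $W^*\to A^1(V^*)$, $\la\mapsto\vf_\la$, such
that $\la(w)=\int\lan\vf_\la,w\ran$ for all $w\in W$;
\item[(b)] a linear map $K:Z\to A^0(\g^*)$ such that $\db K\xi=-\xi$;
\item[(c)] a skew-symmetric bilinear form $B$ on $A^1(\g^*)$ such that
$$B(\xi,\xi')=\int\lan\xi',tK\xi\ran\quad
\text{for all }\xi\in Z,\ \xi'\in A^1(\g^*).$$
\end{itemize}
No continuity is required. The first choice is possible by Serre
duality, and the second by the definition of $Z$. The expression in (c)
is skew-symmetric on $Z\times Z$, since there
$$\int\lan\xi',tK\xi\ran+\int\lan\xi,tK\xi'\ran
=-\int\db\lan K\xi',tK\xi\ran=0.$$
So we obtain $B$ by picking a linear complement $N$ to $Z$, defining $B$
on $N\times Z$ by skew-symmetry, and setting $B=0$ on $N\times N$.

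Now define a bivector field $\pi$ on $W$ by
\begin{equation}\label{pi}
\pi_w(\la,\la')=B(\rho_w^*\vf_\la,\rho_w^*\vf_{\la'}),
\qquad w\in W,\quad \la,\la'\in W^*.
\end{equation}
Its coefficients are quadratic polynomials in $w$, because $\rho^*_w$ is
linear in $w$. We write $\{f,g\}_\pi=\pi(df,dg)$.

Call $\la\in W^*$ \emph{admissible at} $s\in W$ if
$\rho_s^*\vf_\la\in Z$. In this case put $\psi_\la=K\rho_s^*\vf_\la$ and
$a_\la=t\psi_\la\in A^0(\g)$, so that
\begin{equation}\label{psi}
\db\psi_\la=-\rho_s^*\vf_\la.
\end{equation}
By \eqref{zero} we have $\db(a_\la s)=-\rho_st\rho_s^*\vf_\la=0$, that
is, $a_\la s\in W$. By (c), for all $w\in W$ and $\la'\in W^*$,
\begin{equation}\label{polar}
B(\rho_s^*\vf_\la,\rho_w^*\vf_{\la'})=\int\lan\vf_{\la'},a_\la w\ran.
\end{equation}
Taking $w=s$ we get
\begin{equation}\label{ham}
\pi_s(\la,\la')=\la'(a_\la s)\quad\text{for all }\la'\in W^*.
\end{equation}

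Consider the morphism $q:W\to\MM$, $w\mapsto(P,w)$. Its tangent map at
$s$ is the natural map $i:H^0(X,V(P))\to H^1(X,C)$.

\begin{lem}\label{lift}
Let $\om,\om'$ be cotangent vectors to $\MM$ at $(P,s)$. Then $i^*\om$
is admissible at $s$, and
$\lan H(\om),\om'\ran=\pi_s(i^*\om,i^*\om')$.
\end{lem}

\begin{proof}
We use the Dolbeault resolutions. A class in $H^1(X,C)$ is a pair
$(\alpha,\nu)\in A^1(\g)\oplus A^0(V)$ with $\db\nu=\alpha s$, modulo
the pairs $(\db a,as)$. A class in $H^1(X,C^*[-1])$ is a pair
$(\vf,\psi)\in A^1(V^*)\oplus A^0(\g^*)$ with $\db\psi=-\rho_s^*\vf$,
modulo the pairs $(\db\chi,-\rho_s^*\chi)$. The Serre pairing is
$\int(\lan\vf,\nu\ran-\lan\psi,\alpha\ran)$, and $i(w)=(0,w)$. (Another
normalization of the pairing would only multiply the bracket by a
constant.)

Let $(\vf,\psi)$ represent $\om$ and put $\la=i^*\om$. Then
$\la(w)=\int\lan\vf,w\ran$, so $\vf-\vf_\la$ is $\db$-exact by Serre
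duality. After changing the representative we have $\vf=\vf_\la$. Then
$\rho_s^*\vf_\la=-\db\psi$, so $\la$ is admissible. The vector $H(\om)$
is represented by
$$(t\rho_s^*\vf_\la,0)=(-\db a_\la,0),$$
which is cohomologous to $(0,a_\la s)$. Thus $H(\om)=i(a_\la s)$, and
the formula follows from \eqref{ham}.
\end{proof}

Below $\cyc$ denotes the sum over cyclic permutations of the indices
$1,2,3$.

\begin{lem}\label{jacobi}
Let $f_1,f_2,f_3$ be holomorphic functions near $s\in W$ whose
differentials at $s$ are admissible at $s$. Then
$J=\cyc\{f_1,\{f_2,f_3\}_\pi\}_\pi$ vanishes at $s$.
\end{lem}

\begin{proof}
The Jacobiator of any bivector field is a derivation in each argument,
so $J(s)$ depends only on the differentials of the $f_k$ at $s$. We may
therefore take $f_k=\la_k$ to be linear. Write $\vf_k,\psi_k,a_k$ for
$\vf_{\la_k},\psi_{\la_k},a_{\la_k}$. By \eqref{polar} and the
skew-symmetry of $B$, the derivative of the quadratic function
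$\{\la_2,\la_3\}_\pi$ at $s$ in the direction $w\in W$ is
$$B(\rho_s^*\vf_2,\rho_w^*\vf_3)+B(\rho_w^*\vf_2,\rho_s^*\vf_3)
=\int\bigl(\lan\vf_3,a_2w\ran-\lan\vf_2,a_3w\ran\bigr).$$
By \eqref{ham}, the value of $\{\la_1,\{\la_2,\la_3\}_\pi\}_\pi$ at $s$
is obtained by putting $w=a_1s$. Summing cyclically, collecting the
terms with the same $\vf_k$ and using \eqref{psi}, we find
\begin{equation}\label{J}
J(s)=\cyc\int\lan\vf_3,a_2a_1s-a_1a_2s\ran
=\cyc\int\lan\db\psi_3,[t\psi_1,t\psi_2]\ran.
\end{equation}
The $G$-invariant trilinear form $c(x,y,z)=\lan z,[tx,ty]\ran$ on $\g^*$
is skew-symmetric in $x,y$. It is also skew-symmetric in $y,z$, since
the invariance of $t$ gives $\lan z,[a,ty]\ran=-\lan y,[a,tz]\ran$ for
$a\in\g$. Hence $c$ is cyclically symmetric, and by the Leibniz rule
\eqref{J} becomes
\[J(s)=\int\db\,c(\psi_1,\psi_2,\psi_3)=0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
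Let $(P,s)$ be any point of the smooth locus of $\MM$, and form $W$,
$\pi$ and $q$ for this $P$. Since a chart $U\to\MM$ is smooth, $q$ lifts
holomorphically to $U$ near $s$, through any given point over $(P,s)$.
So a local function $f$ on $\MM$ pulls back to a holomorphic function
$q^*f$ near $s$. Lemma \ref{lift}, applied at all points near $s$, gives
$$q^*\{f,g\}=\{q^*f,q^*g\}_\pi.$$
In particular, the bracket is skew-symmetric at $(P,s)$. Using the same
equality twice, we obtain
$$q^*\cyc\{f_1,\{f_2,f_3\}\}=\cyc\{q^*f_1,\{q^*f_2,q^*f_3\}_\pi\}_\pi.$$
The differentials of the $q^*f_k$ at $s$ are admissible by Lemma
\ref{lift}, so the right-hand side vanishes at $s$ by Lemma
\ref{jacobi}. Thus the Jacobi identity holds at $(P,s)$, which proves
Theorem \ref{thm2}.

For a point $(E_1,E_2,\Phi)$ of $\MM_\si$ the same argument applies,
with $q$ the classifying map to $\MM_\si$ from the open set of
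$\si$-stable homomorphisms in $W=\Hom(E_2,E_1)$. This proves Theorem
\ref{thm1}.
\end{proof}

We do not claim that $\pi$ itself is Poisson. By Serre duality, $\la$ is
admissible at $s$ exactly when it annihilates $H^0(X,\g(P))\,s$, the
tangent space to the orbit of $s$ under the automorphisms of $P$. So
Lemma \ref{jacobi} says that $\pi$ is Poisson modulo these
automorphisms. For example, let $E_1=E$ be a stable bundle and
$E_2=\OO_X$. The automorphisms then act on $W=H^0(X,E)$ by scalars, and
\eqref{pi} descends to a Poisson structure on $\PP H^0(X,E)$. By Lemma
\ref{lift} it is the one considered in \cite[Section 3]{P}.

\end{document}
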